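\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mydef}[theorem]{Definition}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\F{\mathcal{F}}
\def\1{\mathbf{1}}
\def\e{\varepsilon}

\title{Well-posedness of the parabolic-parabolic Keller-Segel particle system in the plane, up to the critical mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
We study the system of $N$ particles attached to the McKean-Vlasov interpretation of the two-dimensional parabolic-parabolic Keller-Segel model. Each particle is attracted, without cut-off, by the whole past of the others. Weak solutions were known to exist when the sensitivity $\chi$ is small, and their uniqueness was open. For every $\chi$ below the critical value of the PDE and every large $N$, we prove that the system has a global weak solution, that it is unique in law, and that it is the limit of its regularizations. For arbitrary $\chi$ and large $N$, existence and uniqueness hold up to an explosion time, and explosion requires the concentration of an almost critical mass. We also prove that pairs of particles do collide. Thus uniqueness holds through the singularity, for a law which is not absolutely continuous with respect to Wiener measure.\\
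\textbf{Key words:} Keller-Segel system; non-Markovian particle system; singular interaction; uniqueness in law; collisions.\\
\textbf{Classification:} 60H10, 60K35, 35Q92.

\section{Introduction}
In the plane, the parabolic-parabolic Keller-Segel model couples a probability density of cells $\rho$ and a chemical concentration $c$ through
\begin{equation}\label{KS}
\partial_t\rho=\nabla\cdot\big(\tfrac12\nabla\rho-\chi\rho\nabla c\big),\qquad
\alpha\,\partial_tc=\tfrac12\Delta c-\lambda c+\rho,\qquad (\rho,c)|_{t=0}=(\rho_0,c_0),
\end{equation}
where $\chi>0$, $\alpha>0$ and $\lambda\ge0$. With this normalization the usual critical mass $8\pi$ corresponds to $\chi=2\pi$. Solutions are global for $\chi<2\pi$ (Calvez and Corrias \cite{CC}, Mizoguchi \cite{Mizo}) and for $\chi=2\pi$ (Hosono \cite{Hosono}). For larger $\chi$, Herrero and Vel\'azquez \cite{HV} constructed solutions on a disc which blow up.

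Let $g_t$ be the density at time $t$ of planar Brownian motion, and set
\[
K_t(x):=\frac1\alpha\nabla g_{t/\alpha}(x)=-\frac{\alpha x}{2\pi t^2}e^{-\frac{\alpha|x|^2}{2t}},\qquad
b_0(t,x):=\chi e^{-\lambda t/\alpha}(g_{t/\alpha}*\nabla c_0)(x).
\]
Talay and Toma\v{s}evi\'c \cite{TT} eliminate $c$ by Duhamel's formula and read $\rho_t$ as the law of a McKean-Vlasov process whose drift depends on all its earlier marginals. In dimension two, Toma\v{s}evi\'c \cite{T} proved that this process is well posed when $\chi$ is small. The corresponding particle system is
\begin{equation}\label{PS}
dX^i_t=dW^i_t+b_0(t,X^i_t)\,dt+\frac\chi N\sum_{j\ne i}\Big\{\int_0^te^{-\lambda(t-s)/\alpha}K_{t-s}(X^i_t-X^j_s)\,ds\Big\}dt,\qquad 1\le i\le N.
\end{equation}
The purpose of this paper is to show that \eqref{PS} defines one and only one process.

In dimension one this was proved by Jabir, Talay and Toma\v{s}evi\'c \cite{JTT}, who obtain the system from Wiener measure by a Girsanov transformation. In dimension two the interaction has the same scaling as the noise, and the problem was left open in \cite{T}. Fournier and Toma\v{s}evi\'c \cite{FT1} later constructed a weak solution by compactness, for every $N$ and for $\chi$ below an explicit threshold. For $\alpha=1$ the value they obtain is about $0.35$ in our normalization, to be compared with $2\pi$. They also showed that the limit points of the empirical measure solve \eqref{KS}. In \cite{FT2}, under the same restriction, they identified the limit points of a two-species system as solutions of \eqref{PS}. They expect existence in the whole subcritical range, and they expect particles to collide. To our knowledge, uniqueness was not known for any $\chi>0$, even for two particles.

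Much more is known in the parabolic-elliptic case $\alpha=0$: see Fournier and Jourdain \cite{FJ}, Cattiaux and P\'ed\`eches \cite{CP} and Fournier and Tardy \cite{FTa}. Recently Tardy \cite{Tardy} proved existence and uniqueness in law up to blow-up. These works use the Markov property, an explicit reversible measure, or the fact that the variance of an isolated cluster is a squared Bessel process. None of these is available for \eqref{PS}.

We prove existence and uniqueness in law for all $\chi<2\pi$ and large $N$, and up to the collapse of an almost critical mass when $\chi\ge2\pi$. The proof has three parts.

First, we bound the drift of \emph{every} weak solution, as long as the empirical measure is not concentrated. The starting point is an $L^1$ version, with a different proof, of the ``Markovianization'' of \cite{FT1}.

Second, we prove uniqueness for two particles. The drift is not square integrable, so we compare the solution with a system whose interaction is delayed by $\e^2$. The two dynamics differ appreciably only during close encounters, whose number is at most a small negative power of $\e$. We show that expectations for the delayed system are $\frac12$-H\"older continuous functions of the past, uniformly in $\e$. Each encounter then costs about $\sqrt\e$, and the total error vanishes. The H\"older estimate combines an iteration over scales, in the spirit of Caffarelli \cite{Caf}, with a Girsanov correction of the memory, as in the generalized couplings of \cite{HMS,KS}.

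Third, we exclude multiple collisions. If a subcritical cluster shrinks, we zoom in on it. At its own scale it is close to a solution of the PDE, which must spread out because of the free energy. The logarithm of the size of the cluster is therefore a random walk with a positive drift.

The results are stated in Section \ref{sec:main}, and the a priori estimates are in Section \ref{sec:est}. Sections \ref{sec:ex} to \ref{sec:coll} treat existence, uniqueness, non-explosion and collisions. The Appendix contains the estimate we need on the PDE. Constants $C$ may change from line to line and may always depend on $\alpha$. We write $\E_\sigma$ and $\P_\sigma$ for conditioning on $\F_\sigma$, and $D(z,r)$ for the open disc.

\section{Main results}\label{sec:main}
Throughout, $\alpha>0$, $\lambda\ge0$ and $\nabla c_0\in L^2(\R^2)+L^\infty(\R^2)$. This includes the assumption $c_0\in H^1(\R^2)$ of \cite{T}. We put $a:=\chi/N$.

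For $x\in(\R^2)^N$ and $I\subset\{1,\dots,N\}$, let $Z^I(x):=(x^i-\bar x^I)_{i\in I}$, where $\bar x^I$ is the barycentre of $(x^i)_{i\in I}$. This vector lies in a Euclidean space of dimension $2|I|-2$. Define
\[
\Phi(x):=a^3\sum_{|I|=3}\frac1{|Z^I(x)|},\qquad E_N:=\{x:\Phi(x)<\infty\}.
\]
Thus $E_N$ is the set of configurations in which no three points coincide. For a continuous path $X$, let $\zeta_n:=\inf\{t\ge0:\Phi(X_t)\ge n\}$.

\begin{mydef}
Let $W=(W^1,\dots,W^N)$ be a $2N$-dimensional Brownian motion on a filtered probability space satisfying the usual conditions. A continuous adapted process $X$ is a \emph{solution up to the stopping time $\tau$} if almost surely
\[
\int_0^{T\wedge\tau}\int_0^t|K_{t-s}(X^i_t-X^j_s)|\,ds\,dt<\infty\qquad\text{for all $T>0$ and $i\ne j$,}
\]
and \eqref{PS} holds on $[0,\tau]$. It is a \emph{global solution} if $\tau=\infty$. A \emph{maximal solution} is a process defined on $[0,\zeta)$, where $\zeta=\lim_n\zeta_n$, which is a solution up to each $\zeta_n$.
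\end{mydef}

Global solutions are those of \cite{FT1}, except that we do not ask for exchangeability. No moment bound is required, and triple collisions are not excluded a priori. Our main result is the following.

\begin{theorem}\label{th:global}
Let $0<\chi<2\pi$. There is $N_0=N_0(\alpha,\chi)$ such that, for every $N\ge N_0$ and every initial law on $E_N$, the system \eqref{PS} has a global solution, and this solution is unique in law. Almost surely, no three particles ever meet. There is $\chi_0(\alpha)>0$ such that one can take $N_0=2$ when $\chi\le\chi_0(\alpha)$.
\end{theorem}

The theorem applies in particular to independent initial positions with any atomless law $\rho_0$. It follows from the next statement, in which $\chi$ is arbitrary.

\begin{theorem}\label{th:max}
(i) There is $a_0=a_0(\alpha)>0$ such that, if $\chi/N\le a_0$, then for every initial law on $E_N$ there is a maximal solution, and it is unique in law.

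(ii) Let $\chi>0$ and $0<m<2\pi$. There is $N_0=N_0(\alpha,\chi,m)$ such that the following holds for $N\ge N_0$. Almost surely on $\{\zeta<\infty\}$, for every $r>0$ there is a time $t<\zeta$ at which some disc of radius $r$ contains more than $mN/\chi$ particles.
\end{theorem}

Uniqueness shows that the model does not depend on the way in which it is smoothed. Let
\[
H_t(x):=(\sqrt t+|x|)^{-3},\qquad C_K:=\sup_{t,x}|K_t(x)|/H_t(x)<\infty.
\]
A \emph{regularization} is a sequence of bounded Borel kernels $K^p$ such that $|K^p_t|\le C_KH_t$ and $K^p\to K$ uniformly on $[h,\infty)\times\R^2$ for each $h>0$. Examples are $K_{t+1/p}$, the delayed kernel $K_t\1_{t\ge1/p}$, and the kernel $t^2(t+1/p)^{-2}K_t$ of \cite{T,FT1}.

\begin{cor}\label{cor:reg}
Under the assumptions of Theorem \ref{th:global}, for any regularization, the solution of \eqref{PS} with $K^p$ in place of $K$ converges in law to the global solution of \eqref{PS} as $p\to\infty$.
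\end{cor}

In the same way, whenever both \cite{FT2} and Theorem \ref{th:global} apply, the convergence of the two-species system for fixed $N$ holds along the whole sequence.

Uniqueness would be easy if particles never met. Our last result confirms the expectation of \cite{FT1} that they do.

\begin{theorem}\label{th:coll}
Let $0<\chi/N\le a_0$ and suppose that the initial positions are almost surely distinct. For every $T>0$, with positive probability, $X^1_t=X^2_t$ for some $t<T\wedge\zeta$. In particular, the law on $[0,T]$ of a global solution is not absolutely continuous with respect to that of $X_0+W$.
\end{theorem}

Let us delimit these results. The number $N_0$ comes from a compactness argument and is not explicit. For small $N$, and for initial data with triple points, the existence result of \cite{FT1} covers cases which ours does not. We prove neither pathwise uniqueness nor that explosion actually occurs when $\chi>2\pi$. The proofs use only $aN\le\chi$, so that Theorem \ref{th:global} also holds with the normalization $\chi/(N-1)$ of \cite{FT1,FT2}.

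\section{Drift and small ball estimates}\label{sec:est}
\subsection{Preliminaries}\label{sec:prel}
\paragraph{Removing $c_0$ and $\lambda$.}
If $f\in L^2(\R^2)$, then $\|g_t*f\|_\infty\le C\int_0^\infty e^{-ty}G(y)\,dy$, where $G(y)$ is the average of $|\hat f|$ on the circle $|\xi|^2=2y$. Since $G\in L^2(\R_+)$ and the Laplace transform is bounded on $L^2(\R_+)$, we get $\int_0^T\|b_0(t,\cdot)\|^2_\infty dt<\infty$. Moreover $|(e^{-\lambda t/\alpha}-1)K_t|\le C\lambda t^{-1/2}$. Hence setting $c_0=0$ and $\lambda=0$ changes the drift by a term whose $L^2(0,T)$ norm has a deterministic bound. By Girsanov's theorem, it suffices to prove the three theorems when $c_0=0$ and $\lambda=0$. We assume this from now on.

\paragraph{Pasts.}
A \emph{past} is a continuous path $\omega:[-t_0,0]\to(\R^2)^N$ with $t_0\ge0$. We consider
\begin{equation}\label{PSp}
dX^i_t=dW^i_t+a\sum_{j\ne i}\Big\{\int_{-t_0}^tK_{t-s}(X^i_t-X^j_s)\,ds\Big\}dt\quad(t\ge0),\qquad X=\omega\text{ on }[-t_0,0].
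\end{equation}
We call $t-s$ the \emph{lag}. This family of equations is invariant under the scaling $X_t\mapsto\ell^{-1}X_{\ell^2t}$. It is also stable under conditioning: given its path up to a stopping time $\sigma$ of its own filtration, $X_{\sigma+\cdot}$ solves \eqref{PSp} with the longer past \cite[Thm.~1.2.10]{SV}. \emph{All estimates below are uniform in the past.} Those of the present section also hold conditionally on $\F_0$, with the same proofs, when the past is $\F_0$-measurable.

\paragraph{Standard inequalities.}
We shall often use
\begin{equation}\label{Hint}
\int_0^\infty H_t(x)\,dt=\frac1{|x|},\qquad\int_h^\infty\|H_t\|_\infty\,dt=\frac2{\sqrt h}.
\end{equation}
If $A$ is continuous, adapted and nondecreasing, and $\E_{\sigma'}[A_{\sigma+h}-A_{\sigma'}]\le c$ for all stopping times $\sigma'\in[\sigma,\sigma+h]$, then the energy inequality \cite[Ch.~VI]{DM} gives, for every integer $p\ge1$,
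\begin{equation}\label{energy}
\E_\sigma(A_{\sigma+h}-A_\sigma)^p\le p!\,c^p.
\end{equation}
Finally, suppose that $\int|e_t|^2dt\le\theta^2$. By Pinsker's inequality, the Girsanov measure under which $W+\int_0^\cdot e_t\,dt$ is a Brownian motion is within $\theta$ of $\P$ in total variation.

\subsection{Drift estimates}
Set
\[
B^{ij}_t:=\int_{-t_0}^tH_{t-s}(X^i_t-X^j_s)\,ds,\qquad\mu_t:=a\sum_{i=1}^N\delta_{X^i_t},\qquad q(\mu,r):=\sup_{z\in\R^2}\mu(D(z,r)).
\]
The mass of $\mu_t$ is $aN\le\chi$. Three points in a disc of radius $r$ satisfy $|Z^I|\le2r$, and $n^3\le8+27\binom n3$. Hence
\begin{equation}\label{qPhi}
q(\mu_t,r)^3\le8a^3+27a^3\,\#\{I:|I|=3,\ |Z^I(X_t)|\le2r\}\le8a^3+54\,r\,\Phi(X_t).
\end{equation}
The next definition involves a small constant $\e_0=\e_0(\alpha)$, which is fixed after Lemma \ref{lem:ball}.

\begin{mydef}
A \emph{dominated system} is a process $X^i_t=X^i_0+W^i_t+\int_0^tb^i_s\,ds$, $1\le i\le N$, with a given past, where $b$ is progressive and almost surely locally integrable, and where
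\[
|b^i_t|\le C_K\,a\,\1_{t<\tau}\sum_{j\ne i}B^{ij}_t
\]
for some stopping time $\tau\le\infty$. It is \emph{$\rho$-dilute} if $q(\mu_t,\rho)\le\e_0$ for $0\le t<\tau$.
\end{mydef}

A solution up to $\tau$ becomes a dominated system if we \emph{switch it off} at $\tau$, that is, continue it without drift.

\begin{lemma}\label{lem:pair}
For a dominated system, $i\ne j$, $h>0$ and finite stopping times $\sigma\le\sigma'\le\sigma+h$,
\[
\E_\sigma\int_\sigma^{\sigma'}B^{ij}_t\,dt\le C\Big(\sqrt h+\E_\sigma\int_\sigma^{\sigma'}(|b^i_t|+|b^j_t|)\,dt\Big),
\]
where $C$ is a universal constant.
\end{lemma}
\begin{proof}
Denote the last expectation by $V$. Fix $\e>0$ and let $r_t:=(|X^i_t-X^j_t|^2+\e^2)^{1/2}$. In the plane, $z\mapsto(|z|^2+\e^2)^{1/2}$ is $1$-Lipschitz and its Laplacian is at least $(|z|^2+\e^2)^{-1/2}$. It\^o's formula gives
\begin{equation}\label{coulomb}
\E_\sigma\int_\sigma^{\sigma'}\frac{dt}{r_t}\le\E_\sigma[r_{\sigma'}-r_\sigma]+V\le2\sqrt h+2V.
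\end{equation}
We now cut time into intervals on which the two particles move by a fraction of their distance. Let $T_0=\sigma$ and, recursively, $\ell_n:=r_{T_n}$,
\[
S_n(t):=|X^i_t-X^i_{T_n}|^2+|X^j_t-X^j_{T_n}|^2,\qquad T_{n+1}:=\sigma'\wedge\inf\{t\ge T_n:S_n(t)=\ell_n^2/16\}.
\]
As $\ell_n\ge\e$, continuity shows that $T_n=\sigma'$ eventually. Put $\Delta_n:=T_{n+1}-T_n$. For $s,t\in[T_n,T_{n+1}]$, the quantity $(|X^i_t-X^j_s|^2+\e^2)^{1/2}$ lies in $[\ell_n/2,3\ell_n/2]$. Define $B^\e$ as $B^{ij}$, with this quantity in place of $|X^i_t-X^j_s|$. By \eqref{Hint}, $B^\e_t\le2/\ell_n+2(t-T_n)^{-1/2}$ on $(T_n,T_{n+1})$, so that
\[
\int_{T_n}^{T_{n+1}}B^\e_t\,dt\le\frac{2\Delta_n}{\ell_n}+4\sqrt{\Delta_n}.
\]
On the last nonempty interval we use $\Delta_n\le h$. On all the others,
\[
2\sqrt{\Delta_n}\le\frac{\Delta_n}{\ell_n}+\ell_n=\frac{\Delta_n+16S_n(T_{n+1})}{\ell_n}.
\]
By It\^o's formula,
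\[
\E_{T_n}\frac{S_n(T_{n+1})}{\ell_n}\le\E_{T_n}\Big[\frac{4\Delta_n}{\ell_n}+\frac12\int_{T_n}^{T_{n+1}}(|b^i_t|+|b^j_t|)\,dt\Big].
\]
Since $\sum_n\Delta_n/\ell_n\le\frac32\int_\sigma^{\sigma'}dt/r_t$, summing over $n$ and using \eqref{coulomb} proves the bound for $B^\e$. Let $\e\downarrow0$.
\end{proof}

For two particles and small $a$, we may stop when $\int|b|$ reaches a large level and absorb the right-hand side. Every dominated two-particle system thus satisfies
\begin{equation}\label{two}
\E_\sigma\int_\sigma^{\sigma+h}|b_t|\,dt\le Ca\sqrt h\qquad\text{for all }h>0.
\end{equation}
For $N$ particles, dilution replaces the smallness of the total mass.

\begin{lemma}\label{lem:drift}
There is $C_1=C_1(\alpha)$ such that, if $\e_0$ is small enough in terms of $\alpha$, every $1$-dilute system with $aN\le\chi$ satisfies, for all $i$, all finite stopping times $\sigma$ and all $h\le1$,
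\[
\E_\sigma\int_\sigma^{\sigma+h}|b^i_t|\,dt\le\min\Big\{C_\chi\sqrt h,\ C_1\e_0\sqrt h+C_\chi h\,(1+\sigma^{-1/2})\Big\}.
\]
The constant $C_\chi$ depends only on $\alpha$ and $\chi$.
\end{lemma}
\begin{proof}
We may work on $\{\sigma<\tau\}$. Let $\sigma\le\sigma'\le\sigma+h$. Let $\sigma_{ij}$ be the first time after $\sigma$ at which $X^i$ or $X^j$ is at distance $1/4$ from its position at time $\sigma$. Fix $i$, and call $j\ne i$ \emph{near} if $|X^i_\sigma-X^j_\sigma|<1$ and \emph{far} otherwise. There are at most $\e_0/a$ near indices, and we apply Lemma \ref{lem:pair} to each of them.

For far indices, split the integral defining $B^{ij}_t$ at times $0$ and $\sigma$. If $\sigma\le s\le t<\sigma_{ij}$, then $|X^i_t-X^j_s|\ge1/2$. If $0\le s\le\sigma$, dilution gives $H_{t-s}*\mu_s\le\e_0(t-s)^{-3/2}+\chi(\sqrt{t-s}+1)^{-3}$. By \eqref{Hint},
\[
a\sum_{j\text{ far}}B^{ij}_t\1_{t<\sigma_{ij}}\le3\chi+\frac{2\chi}{\sqrt t}+\frac{2\e_0}{\sqrt{t-\sigma}}.
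\]
The near indices contribute at most $C\e_0(\sqrt h+\max_j\E_\sigma\int_\sigma^{\sigma'}|b^j|)$. After localization, the second term is absorbed if $\e_0$ is small. We obtain
\begin{equation}\label{boot}
\max_i\E_\sigma\int_\sigma^{\sigma'}|b^i_t|\,dt\le C_1\e_0\sqrt h+C\chi\Big(h+\sqrt{\sigma+h}-\sqrt\sigma+\max_{i\ne j}\E_\sigma\int_{\sigma_{ij}\wedge\sigma'}^{\sigma'}B^{ij}_t\,dt\Big).
\end{equation}
Let $v(h):=\sqrt h+\sup_{i,\sigma}\|\E_\sigma\int_\sigma^{\sigma+h}|b^i_t|dt\|_\infty$. This function is nondecreasing and subadditive.

We first show that $v$ is finite. For $\sigma'=(\sigma+h)\wedge\min_{i\ne j}\sigma_{ij}$ the last term of \eqref{boot} vanishes, so the left-hand side is at most $C_\chi\sqrt h$. Hence $\P_\sigma(\sigma'<\sigma+h)\le C_\chi N\sqrt h\le1/2$ for $h$ below some $h_N>0$. Restart at $\sigma'$ and repeat until an interval of full length $h$ occurs. The expected number of intervals is at most $2$. Therefore $v(h)\le A\sqrt h$ for $h\le h_N$, where $A=A(\alpha,\chi)\ge1$.

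We now remove the dependence on $N$. Take $\sigma'=\sigma+h$. We have $\P_\sigma(\sigma_{ij}<\sigma+h)\le Cv(h)$. By Lemma \ref{lem:pair} applied at time $\sigma_{ij}\wedge\sigma'$, the last expectation in \eqref{boot} is at most $Cv(h)^2$. Enlarging $A$, we get
\[
v(h)\le A\sqrt h+Av(h)^2\qquad(h\le1).
\]
Suppose that $v(h)\le2A\sqrt h$ and $h\le1/(64A^4)$. For $h'\in[h,2h]$ we have $v(h')\le2v(h)\le1/(2A)$, whence $v(h')\le2A\sqrt{h'}$. By induction and subadditivity, $v(h)\le C_\chi\sqrt h$ for all $h\le1$. Inserting this bound in \eqref{boot} gives the second estimate.
\end{proof}

By \eqref{energy} and scaling, a $\rho$-dilute system satisfies, for $h\le T$ and $p\ge1$,
\begin{equation}\label{mom}
\E_\sigma\sup_{u\le h}|X^i_{\sigma+u}-X^i_\sigma|^p\le C(p,\chi,\rho,T)\,h^{p/2}.
\end{equation}
For two particles, \eqref{two} gives the same bound for all $h$, with a constant depending only on $p$.

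\subsection{Small ball estimates}
Fix $\kappa:=1/20$. On $\R^d$, let $\varphi(x):=(1+|x|)^{-d-1}$, and note that
\begin{equation}\label{peetre}
\varphi(x+y)\le\varphi(x)(1+|y|)^{d+1}.
\end{equation}

\begin{lemma}\label{lem:ball}
There are universal $\eta>0$ and $C$ with the following property. Let $d\in\{2,4\}$ and $Z_t=Z_0+\beta_t+\int_0^tb_s\,ds$, where $\beta$ is a $d$-dimensional Brownian motion. Suppose that $\E_\sigma\int_\sigma^{\sigma+h}|b_s|ds\le\eta\sqrt h$ for all finite stopping times $\sigma$ and all $h\le1$. Then
\[
\E_0\varphi(Z_1/r)\le Cr^{d-\kappa}\varphi(Z_0)\qquad(0<r\le1).
\]
\end{lemma}
\begin{proof}
Let $L\ge2$ and $t_n:=1-L^{-2n}$. Write $L^nZ_{t_{n+1}}=z+G+Y$, where $z=L^nZ_{t_n}$, $G$ is the rescaled Brownian increment and $Y$ is the rescaled integral of the drift. By \eqref{energy}, $\E_{t_n}|Y|^p\le p!\,\eta^p$. By \eqref{peetre},
\[
\varphi(L(z+G+Y))\le2^{d+1}\varphi(L(z+G))+\varphi(z)(1+|G|+|Y|)^{d+1}\1_{|Y|>1/L}.
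\]
The density of $G$ is at most $C\varphi$. Moreover $\int\varphi(Ly)\varphi(y-z)dy\le CL^{-d}\varphi(z)$: this is clear for $|z|\le1$, and otherwise one splits the integral at $|y|=|z|/2$. With the Cauchy-Schwarz inequality for the second term, we get
\[
\E_{t_n}\varphi(L^{n+1}Z_{t_{n+1}})\le C\big(L^{-d}+\sqrt{L\eta}\big)\varphi(L^nZ_{t_n})\le L^{\kappa-d}\varphi(L^nZ_{t_n}),
\]
provided that we choose $L$ large and then $\eta$ small. If $L^{-n-1}<r\le L^{-n}$, then \eqref{peetre} and \eqref{energy} give $\E_{t_n}\varphi(Z_1/r)\le C\varphi(L^nZ_{t_n})$. Iterating the previous display concludes the proof.
\end{proof}

We now fix $\e_0$ such that Lemma \ref{lem:drift} holds and $6C_1\e_0\le\eta$. We require $a_0\le\e_0/3$, and we shall decrease $a_0$ finitely many times. A dominated two-particle system with $a\le a_0$ is $\rho$-dilute for every $\rho$.

\begin{proposition}\label{prop:est}
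Consider a $\rho$-dilute system with $aN\le\chi$, let $T>0$, and write $Z^I_t=Z^I(X_t)$. There is $C=C(\alpha,\chi,\rho,T)$ such that the following hold.

(a) If $|I|\in\{2,3\}$, $d=2|I|-2$ and $0<r^2\le t\le T$, then
\[
\E\varphi(Z^I_t/r)\le C(r/\sqrt t)^{d-\kappa}\varphi(Z^I_0/\sqrt t).
\]
In particular, $\P(|Z^I_t|\le r)\le C(r/\sqrt t)^{d-\kappa}$ for all $r>0$.

(b) If $i\ne j$ and $h\le1$, then $\displaystyle\E\int_0^T\int_{(t-h)\vee(-t_0)}^tH_{t-s}(X^i_t-X^j_s)\,ds\,dt\le Ch^{1/4}$.

(c) $\E\sup_{[0,T]}\Phi(X)\le C\Phi(X_0)$, and $\E\sup_{[s,T]}\Phi(X)\le C/\sqrt s$ for $0<s\le T$.
\end{proposition}
\begin{proof}
By scaling we may assume $\rho=1$.

(a) By Lemma \ref{lem:drift} there is $c=c(\alpha,\chi,T)\in(0,\frac12)$ such that $\E_\sigma\int_\sigma^{\sigma+h}|b^i|\le2C_1\e_0\sqrt h$ whenever $\sigma\ge t/2$ and $h\le ct$. The map $Z^I$ is an orthogonal projection, so Lemma \ref{lem:ball} applies to $Z^I$ on $[(1-c)t,t]$ after scaling. The interval $[0,(1-c)t]$, and the case $ct<r^2\le t$, are handled by \eqref{peetre} and \eqref{mom}.

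(b) Times $s<0$ contribute at most $4\sqrt h$. For $s>0$ and a lag $u\le1$, note that $H_u(x)=u^{-3/2}\varphi(x/\sqrt u)$ with $d=2$. By \eqref{peetre}, \eqref{mom} and (a),
\[
\E H_u(X^i_{s+u}-X^j_s)\le Cu^{-3/2}\,\E\varphi(Z^{\{i,j\}}_s/\sqrt u)\le Cu^{-3/2}(u/s)^{3/4}.
\]
Integrate over $u\le h$ and $s\le T$.

(c) Let $|I|=3$. By \eqref{mom} with $p=5$, the conditional probability given $\F_t$ that $|Z^I|\le r$ at some time in $[t,t+(r^2\wedge T)]$ is at most $C\varphi(Z^I_t/r)$. For $r^2\le s\le T$, cover $[s,2s]$ by at most $2s/r^2$ such intervals. By (a), used with the horizon $2T$,
\[
\P\Big(\inf_{[s,2s]}|Z^I|\le r\Big)\le C(r/\sqrt s)^{3/2}\big(1+|Z^I_0|/\sqrt s\big)^{-5}.
\]
We sum over dyadic intervals, adding $[0,r^2\wedge T]$ for the first bound below. For all $r>0$,
\[
\P\Big(\inf_{[0,T]}|Z^I|\le r\Big)\le C(r/|Z^I_0|)^{3/2},\qquad\P\Big(\inf_{[s,T]}|Z^I|\le r\Big)\le C(r/\sqrt s)^{3/2}.
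\]
Thus $\E\sup_{[0,T]}|Z^I|^{-1}\le C/|Z^I_0|$ and $\E\sup_{[s,T]}|Z^I|^{-1}\le C/\sqrt s$. Sum over $I$ and use $a^3N^3\le\chi^3$.
\end{proof}

\section{Particle system: Existence}\label{sec:ex}
Let $a\le a_0$. Fix an initial law, an integer $n\ge1$ and a regularization $(K^p)$. Let $X^{p,n}$ solve the system with kernel $K^p$ in which the drift at time $t$ is multiplied by
\[
\psi_t(X):=1\wedge\Big(2-\frac1n\sup_{0\le s\le t}\Phi(X_s)\Big)_+.
\]
The drift is bounded on bounded time intervals, so $X^{p,n}$ exists and is unique in law.

\begin{proposition}\label{prop:ex}
The sequence $(X^{p,n})_{p\ge1}$ is tight, and each of its limit points is a solution up to $\zeta_n$.
\end{proposition}
\begin{proof}
The process $X^{p,n}$ is a dominated system with $\tau=\zeta_{2n}$. By \eqref{qPhi} and $a\le\e_0/3$, it is $\rho$-dilute for $\rho=\e_0^3/(216n)$. Tightness follows from \eqref{mom}. Let $(X,W)$ be a limit point of $X^{p,n}$ together with its Brownian motion. Then $W$ is a Brownian motion in the filtration of $(X,W)$.

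Since $\Phi$ is continuous with values in $[0,\infty]$, each $\psi_t$ is a continuous function of the path. Hence the part of the integrated drift coming from lags larger than $h$ passes to the limit. By Proposition \ref{prop:est}(b), the remaining part has expected total variation at most $Ch^{1/4}$ on $[0,T]$, uniformly in $p$. By Fatou's lemma, the bound (b) also holds for $X$. Letting $h\to0$, we see that $X$ satisfies the integrability condition and solves the system with kernel $K$ and factor $\psi_t(X)$. This factor equals $1$ for $t<\zeta_n$.
\end{proof}

\section{Particle system: Uniqueness}\label{sec:uniq}
\subsection{Two particles with a delayed interaction}
In this subsection $N=2$ and $0\le a\le a_0$. For $\e>0$, the \emph{delayed system} is \eqref{PSp} with kernel $K_t\1_{t\ge\e^2}$. Its drift is bounded and Lipschitz in the path, so it has a unique strong solution. It is a dominated system and satisfies \eqref{two}. We first show that it is almost Brownian at any single scale.

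\begin{lemma}\label{lem:TV}
There is a function $\delta(a)$, tending to $0$ as $a\to0$, such that for every $\e$, every past and every $\ell>0$, the laws of $X$ and $X_0+W$ restricted to $[\ell^2/2,\ell^2]$ are within $\delta(a)$ in total variation.
\end{lemma}
\begin{proof}
By scaling, let $\ell=1$. Fix $\gamma>0$. A planar Brownian path has zero area and $W_{1/4}$ has a bounded density. So there is $r>0$ such that, whatever $X_0$, the two components of $X_0+W$ stay at distance at least $2r$ during $[\frac14,1]$ with probability at least $1-\gamma$. Choose $h\le\frac14$ such that, with probability at least $1-\gamma$, $W$ oscillates by at most $r/2$ on all subintervals of $[0,1]$ of length $h$.

By \eqref{two}, $\E\sup_{t\le1}|X_t-X_0-W_t|\le Ca$. If $a$ is small, then with probability at least $1-3\gamma$ we have $|X^i_t-X^j_s|\ge r$ for all $t\in[\frac14,1]$, $s\in[t-h,t]$ and $i\ne j$. On this event, \eqref{Hint} gives $|b_t|\le Ca(r^{-1}+h^{-1/2})\le\sqrt a$ on $[\frac14,1]$, again for small $a$. There $X$ coincides with
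\[
Y_t:=X_{1/4}+W_t-W_{1/4}+\int_{1/4}^tb_s\1_{|b_s|\le\sqrt a}\,ds.
\]
The law of $Y$ is within $\sqrt a$ of that of $X_{1/4}+W_\cdot-W_{1/4}$. On $[\frac12,1]$, the latter is within $C\E|X_{1/4}-X_0-W_{1/4}|\le Ca$ of the law of $X_0+W$, as one sees by comparing two Gaussian laws at time $\frac12$ given $\F_{1/4}$. The total distance is at most $3\gamma+\sqrt a+Ca$, and $\gamma$ is arbitrary.
\end{proof}

Fix $T>0$ and $t_0\ge0$. A \emph{test functional} is a function $F$ on paths such that
\begin{equation}\label{test}
|F|\le1,\qquad|F(w)-F(w')|\le\int_0^T1\wedge|w_s-w'_s|\,ds.
\end{equation}
For $t\ge0$ and a continuous path $w$ on $[-t_0,t]$, let $U(t,w):=\E F(X)$, where $X$ equals $w$ up to time $t$ and solves the delayed system afterwards. Along a solution of the delayed system, $U(t,X)$ is a martingale. We say that $w$ and $w'$ are \emph{$r$-close at time $t$} if
\[
w_s=w'_s\ \text{ for }s\le t-r^2,\qquad\text{and}\qquad|w_t-w'_t|\le r.
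\]
Nothing is required between $t-r^2$ and $t$. The next estimate is the heart of the uniqueness proof.

\begin{proposition}\label{prop:holder}
If $a_0$ is small enough, there is $C=C(\alpha)$ such that, for every $\e>0$ and every test functional, $|U(t,w)-U(t,w')|\le C\sqrt r$ whenever $w$ and $w'$ are $r$-close at time $t$.
\end{proposition}
\begin{proof}
Fix $\theta>0$. Let $\Gamma$ be the supremum of $|U(t,w)-U(t,w')|/\sqrt r$ over all $t$, all $r\ge\theta$ and all $r$-close pairs. It is finite because $|U|\le1$. We bound it independently of $\theta$.

\emph{Step 1: martingale increments.} Let $X$ solve the delayed system after time $t$, let $M_s:=U(s,X)$, and let $h\ge\theta^2$. Two conditionally independent continuations $X,X'$ of the same path after time $t$ are $r$-close at time $t+h$, with $r=\sqrt h+|X_{t+h}-X'_{t+h}|$. By \eqref{mom},
\begin{equation}\label{incr}
\E_t(M_{t+h}-M_t)^2\le\Gamma^2\,\E_tr\le C\Gamma^2\sqrt h.
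\end{equation}

\emph{Step 2: forgetting the memory.} Let $\ell\ge\theta$, and suppose that two paths $w,w'$ on $[-t_0,t]$ agree outside $(t-2\ell^2,t-\ell^2/2)$. We claim that
\begin{equation}\label{forget}
|U(t,w)-U(t,w')|\le(Ca\Gamma+2)\sqrt\ell.
\end{equation}
Along a common continuation, the two drifts at time $t+s$ differ by at most $Ca\ell^2(\ell^2+s)^{-3/2}$, because $|K_u|\le C_Ku^{-3/2}$. The law of the continuation of $w'$ thus has a Girsanov density process $\Lambda$ with respect to the law of the continuation of $w$. Let $s_n:=t+(4^n-1)\ell^2$. The integral over $[s_n,\infty)$ of the squared difference of the drifts is at most $Ca^216^{-n}$. Hence $\|\Lambda_{s_{n+1}}-\Lambda_{s_n}\|_2\le Ca4^{-n}$.

Replacing $w'$ by $w$ in the argument of $F$ costs at most $2\wedge2\ell^2\le2\sqrt\ell$. With $M$ the martingale of Step 1 started from $w$, orthogonality of increments and \eqref{incr} give
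\begin{align*}
|U(t,w')-U(t,w)|&\le2\sqrt\ell+\Big|\sum_{n\ge0}\E\big[(\Lambda_{s_{n+1}}-\Lambda_{s_n})(M_{s_{n+1}}-M_{s_n})\big]\Big|\\
&\le2\sqrt\ell+Ca\Gamma\sum_{n\ge0}4^{-n}(2^n\ell)^{1/2}.
\end{align*}
This proves \eqref{forget}.

\emph{Step 3: matching the positions.} Let $w,w'$ be $r$-close at time $t$, with $r\ge\theta$. Let $L\ge1$, $\ell:=Lr$ and $t':=t+\ell^2$. Brownian motions started at time $t$ from $w_t$ and $w'_t$ have laws within $C/L$ on $[t+\ell^2/2,t']$. By Lemma \ref{lem:TV}, we can couple the continuations $X,X'$ of $w,w'$ so that they agree on this interval, except on an event $A$ of probability at most $p:=C/L+2\delta(a)$. This coupling need not be adapted, since we only use
\[
U(t,w)-U(t,w')=\E\big[U(t',X)-U(t',X')\big].
\]
Outside $A$, \eqref{forget} applies at time $t'$. On $A$, the paths are $r'$-close at time $t'$ with $r'=2\ell+|X_{t'}-X'_{t'}|$, and $\E(r')^2\le C\ell^2$. By H\"older's inequality, $\E[\1_A\sqrt{r'}]\le Cp^{3/4}\sqrt\ell$. Dividing by $\sqrt r$, we obtain
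\[
\Gamma\le C\sqrt L\,\Big(a+\big(L^{-1}+\delta(a)\big)^{3/4}\Big)\Gamma+2\sqrt L.
\]
Choose $L$ large and then $a_0$ small, so that the coefficient of $\Gamma$ on the right is at most $\frac12$. Then $\Gamma\le4\sqrt L$. Let $\theta\to0$.
\end{proof}

\subsection{From the delayed system to the singular system}
Partition $\{1,\dots,N\}$ into blocks of one or two elements. The \emph{decoupled system} is \eqref{PSp} with the sum restricted to the indices $j\ne i$ in the block of $i$.

\begin{proposition}\label{prop:dec}
Let $a\le a_0$. Fix a past, and let $\sigma$ be the minimum of $T$ and the hitting time of a closed subset of $(\R^2)^N$. For all solutions $X$ of the decoupled system up to $\sigma$, the law of $X_{\cdot\wedge\sigma}$ is the same.
\end{proposition}
\begin{proof}
Let $X^\e$ be equal to $X$ up to $\sigma$ and follow the delayed decoupled system afterwards. Each pair of $X^\e$ is a dominated two-particle system. The drift of $X^\e$ is the delayed drift plus a term $e_t$, where for a block $\{i,j\}$
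\[
e^i_t=a\1_{t<\sigma}\int_{(t-\e^2)\vee(-t_0)}^tK_{t-s}(X^{\e,i}_t-X^{\e,j}_s)\,ds.
\]
Let $F$ be a product over the blocks of test functionals, and let $U$ be the product of the corresponding functions. It satisfies the conclusion of Proposition \ref{prop:holder} with a constant depending on $N$; a single particle is covered by the case $a=0$. We claim that, for small $\e$,
\begin{equation}\label{rate}
|\E F(X^\e)-U(0,\omega)|\le C(N,T)\,\e^{1/4}.
\end{equation}

Let $u_k:=k\e^2$. The left-hand side is at most the sum, over $0\le k<T/\e^2$, of
\[
\mathcal R_k:=\big|\E U(u_{k+1},X^\e)-\E U(u_k,X^\e)\big|.
\]
Let $Y$ equal $X^\e$ up to $u_k$ and solve the delayed decoupled system on $[u_k,u_{k+1}]$, driven by $W+\int_{u_k}^\cdot e_s\1_{|e_s|\le\e^3}ds$. This driving process is a Brownian motion under a measure $\Q$ which equals $\P$ on $\F_{u_k}$ and is within $\e^4$ of $\P$. Thus $\E^\Q U(u_{k+1},Y)=\E U(u_k,X^\e)$. Moreover $Y=X^\e$ up to $u_{k+1}$ outside the event $A_k$ that $|e_t|>\e^3$ for some $t\in[u_k,u_{k+1}]$.

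Put $r:=\e^{1-\kappa}$. By \eqref{mom}, a particle of $X^\e$ moves by more than $r$ during a given interval of length $2\e^2$ with probability at most $C\e^4$. The same holds for $Y$ on $[u_k,u_{k+1}]$, under $\Q$ and hence under $\P$. Outside these events $X^\e$ and $Y$ are $Cr$-close at time $u_{k+1}$. Therefore
\[
\mathcal R_k\le C\e^4+C\sqrt r\,\P(A_k).
\]
Let $k\ge2$. Suppose that every pair is at distance more than $3r$ at time $u_{k-1}$, and that no particle moves by more than $r$ during $[u_{k-1},u_{k+1}]$. The Gaussian decay of $K$ then gives $|e_t|\le Cr^{-1}\exp(-\alpha r^2/(4\e^2))\le\e^3$ on $[u_k,u_{k+1}]$. So Proposition \ref{prop:est}(a) yields
\[
\P(A_k)\le C\big(r/\sqrt{u_{k-1}}\big)^{2-\kappa}+C\e^4.
\]
Summing over $k$, we get $\sum_k\mathcal R_k\le C(\e^2+\sqrt r+\e^{-2}r^{5/2-\kappa})$. As $(1-\kappa)(\frac52-\kappa)-2>\frac14$, this proves \eqref{rate}.

The number $U(0,\omega)$ depends on $\e$ but not on the solution $X$. Let $X$ and $X'$ be two solutions. By \eqref{mom}, along a common sequence $\e\to0$ the triples $(\sigma,X_{\cdot\wedge\sigma},X^\e)$ converge in law to some $(\sigma,X_{\cdot\wedge\sigma},\hat X)$, and likewise for $X'$. The functionals $F$ are bounded and continuous, and they span an algebra which contains the constants and separates paths on $[0,T]$. By \eqref{rate}, $\hat X$ and $\hat X'$ have the same law on $[0,T]$. Finally $\hat X=X$ on $[0,\sigma]$, so that $X_{\cdot\wedge\sigma}$ is $\hat X$ stopped at its own time $\sigma$. The same is true of $X'$.
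\end{proof}

\subsection{From pairs to the whole system}
Distant groups of particles can be separated by a change of measure, as in \cite{FJ,FTa}.

\begin{proof}[Proof of Theorem \ref{th:max}(i)]
Fix $n$ and $T$, and let $\rho:=a^3/(2n)$. Consider a solution up to $\zeta_n$ with a deterministic past such that $\Phi(X_0)<n$. At time $0$, no particle has two others at distance less than $\rho$. Take as blocks the pairs at distance less than $\rho$ and the remaining singletons. Let $\sigma$ be the minimum of $T$, $\zeta_n$ and the first time at which some particle has moved by $\rho/4$.

As the past is continuous, there is $h>0$ such that $|\omega^j_s-\omega^j_0|\le\rho/4$ for all $j$ and all $s\ge-h$. If $i$ and $j$ lie in different blocks, \eqref{Hint} gives $B^{ij}_t\le2/\rho+2/\sqrt h$ for $t\le\sigma$. The interaction between blocks is thus bounded up to $\sigma$, and Girsanov's theorem removes it. Under the new measure, the law of $X_{\cdot\wedge\sigma}$ is given by Proposition \ref{prop:dec}. The driving Brownian motion stopped at $\sigma$, and hence the density of the original measure, are functionals of $X_{\cdot\wedge\sigma}$. So the original law of $X_{\cdot\wedge\sigma}$ is determined by the past.

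Now condition on the path up to $\sigma$, choose new blocks, and repeat. By continuity of the paths, $T\wedge\zeta_n$ is reached after finitely many steps almost surely. The law of $X_{\cdot\wedge\zeta_n}$ is therefore unique. Conditioning on $X_0$ extends this to every initial law.

In particular, the laws of $(X,W)$ stopped at $\zeta_n$, provided by Proposition \ref{prop:ex}, are consistent as $n$ varies. Their projective limit is a maximal solution, once $W$ is continued after $\zeta$ by an independent Brownian motion.
\end{proof}

\section{Particle system: Non-explosion}\label{sec:nonexpl}
Fix $\chi>0$ and $0<m<2\pi$. Apply Proposition \ref{prop:pde} with $A=2C_K\chi$ and $\e=\e_0/2$, and denote the resulting constant by $2c_*$. It depends only on $\alpha$, $\chi$ and $m$.

\subsection{Spreading at one scale}
The point of the next statement is that $c_*$ does not depend on $\rho$ or $T$.

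\begin{proposition}\label{prop:spread}
For all $\rho>0$ and $T\ge1$, there are $N_0$ and $R$ with the following property. Let $N\ge N_0$ and $aN\le\chi$. Let $X$ solve \eqref{PSp} up to $\tau\le T$, and switch it off at $\tau$. Suppose that $X$ is $\rho$-dilute and that $q(\mu_t,R)\le m$ for $t<\tau$. Then
\[
\P\big(q(\mu_t,c_*\sqrt t)>\e_0\text{ for some }t\in[1,\tau)\big)\le\tfrac1{12}.
\]
\end{proposition}
\begin{proof}
Suppose that this fails along a sequence of systems with $N\to\infty$ and $R\to\infty$.

\emph{Step 1: centring and compactness.} On the bad event, at least $\e_0N/\chi$ particles belong, at some time $t\in[1,\tau)$, to a disc of radius $c_*\sqrt t$ and mass more than $\e_0$. So some fixed particle does so with probability at least $\e_0/(12\chi)$. Translate the system so that this particle starts from the origin. By \eqref{mom}, there is $R_1$ independent of $N$ such that the event
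\begin{equation}\label{bad}
\mu_t\big(\overline D(z,c_*\sqrt t)\big)\ge\e_0\quad\text{for some $t\in[1,\tau]$ and some $|z|\le R_1$}
\end{equation}
has probability at least $\e_0/(24\chi)$.

Let $\mathcal M$ be the compact space of measures of mass at most $\chi$, with the vague topology. By \eqref{mom} and Kolmogorov's criterion, $(\mu,\tau)$ is tight in $C([0,T];\mathcal M)\times[0,T]$. Let $(\mu^\infty,\tau^\infty)$ be a limit point. The event \eqref{bad} is closed, so it has positive probability for the limit. On it $\tau^\infty\ge1$, and since $R\to\infty$, the mass of $\mu^\infty_t$ is at most $m$ for $t\le\tau^\infty$.

The fields $a\sum_j\int_{-t_0}^0K_{t-s}(x-\omega^j_s)ds$ created by the pasts are bounded by $2C_K\chi/\sqrt t$, and they are equicontinuous for $t$ away from $0$. We may assume that they converge locally uniformly on $(0,T]\times\R^2$ to a field $b_{\rm p}(t,x)$.

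\emph{Step 2: the limiting drift is regular.} By \eqref{qPhi}, Proposition \ref{prop:est}(a) and the lower semicontinuity of $q(\cdot,r)$,
\[
\E\,q(\mu^\infty_s,r)^3\le C\min\{1,(r/\sqrt s)^{4-\kappa}\}\le C(r^2/s)^{9/5}.
\]
Covering the plane by discs of radius $\sqrt u$ gives $\|H_u*\mu\|_\infty\le Cu^{-3/2}q(\mu,\sqrt u)$. By Minkowski's inequality,
\begin{equation}\label{L3}
\Big\|\int_0^t\|H_{t-s}*\mu^\infty_s\|_\infty\,ds\Big\|_{L^3(\P)}\le C\int_0^t(t-s)^{-9/10}s^{-3/5}ds=\frac C{\sqrt t}.
\end{equation}
Hence $b_t:=b_{\rm p}(t,\cdot)+\int_0^tK_{t-s}*\mu^\infty_s\,ds$ almost surely satisfies $\int_\delta^T\|b_t\|^3_\infty dt<\infty$ for all $\delta>0$.

\emph{Step 3: the limiting equation.} Let $f\in C^\infty_c((0,\infty)\times\R^2)$, and apply It\^o's formula to $\langle\mu_t,f(t,\cdot)\rangle$ on $[0,\tau]$. The martingale term is $O(a\sqrt N)$ in $L^2$, which tends to $0$. Lags smaller than $h$ contribute at most $Ch^{1/4}$ in $L^1$, by Proposition \ref{prop:est}(b). For lags larger than $h$, adding the terms $j=i$ costs $O(a^2N/\sqrt h)$. The resulting expression passes to the limit, because $\nabla f(t,x)\cdot K_{t-s}(x-y)$ is continuous and vanishes at infinity in $(x,y)$. We then let $h\to0$, using \eqref{L3}. Almost surely,
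\[
\partial_t\mu^\infty=\tfrac12\Delta\mu^\infty-\nabla\cdot(b\mu^\infty)\qquad\text{on }(0,\tau^\infty)\times\R^2.
\]
On the event \eqref{bad}, Proposition \ref{prop:pde} now gives $q(\mu^\infty_t,2c_*\sqrt t)\le\e_0/2$ for $0<t\le\tau^\infty$. This is a contradiction.
\end{proof}

\subsection{A random walk over the scales}
For a maximal solution, let $\theta_r:=\inf\{t\in[0,\zeta):q(\mu_t,r)>m\}$, with $\inf\emptyset=\infty$.

\begin{lemma}\label{lem:step}
There are $L>1$, $R$ and $N_0$, depending only on $\alpha,\chi,m$, with the following property. Let $N\ge N_0$, and consider a maximal solution of \eqref{PSp} with $\Phi(X_0)=1/L$. Let $S$ be the first time at which $\Phi(X_t)\in\{L^{-2},1\}$. Then
\[
\P\big(S<\theta_R,\ \Phi(X_S)=1\big)\le\tfrac13,\qquad\P(\zeta_1\le1)\le\tfrac1{12}.
\]
\end{lemma}
\begin{proof}
We take $N_0\ge\max(3,\chi/a_0)$. By \eqref{qPhi}, the solution switched off at any stopping time not larger than $\zeta_1$ is $\rho$-dilute, with $\rho=\e_0^3/108$. For $T_1$ to be chosen, let
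\[
\tau:=\zeta_1\wedge\theta_R\wedge T_1,\qquad\tau':=\tau\wedge\inf\{t\ge1:q(\mu_t,c_*\sqrt t)>\e_0\},
\]
and let $X'$ be $X$ switched off at $\tau'$. For each $s\ge1$, the process $(s^{-1/2}X'_{s+st})_{t\ge0}$, with its rescaled past, is $c_*$-dilute. As $\Phi$ is homogeneous of degree $-1$, Proposition \ref{prop:est}(c) gives $\E\sup_{[2s,4s]}\Phi(X')\le C/\sqrt s$. Summing over dyadic intervals,
\begin{equation}\label{decay}
\E\sup_{t\ge T}\Phi(X'_t)\le C_2/\sqrt T\qquad(T\ge2),
\end{equation}
where $C_2$ depends only on $\alpha,\chi,m$.

We choose the constants in the following order. Take $T_0\ge2$ with $C_2/\sqrt{T_0}\le\frac1{12}$. By Proposition \ref{prop:est}(c), $\P(\zeta_1\le T_0)\le C(\chi,T_0)/L$; take $L$ such that this is at most $\frac1{12}$. Take $T_1\ge T_0$ with $C_2L^2/\sqrt{T_1}\le\frac1{12}$. Finally, take $N_0$ and $R$ from Proposition \ref{prop:spread} for $\rho$ and $T_1$, so that $\P(\tau'<\tau)\le\frac1{12}$.

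By \eqref{decay} and Markov's inequality, with probability at least $\frac23$ we have
\[
\tau'=\tau,\qquad\zeta_1>T_0,\qquad\sup_{t\ge T_0}\Phi(X'_t)<1,\qquad\Phi(X'_{T_1})<L^{-2}.
\]
The first three properties imply $\tau<\zeta_1$. So either $\theta_R<\zeta_1$, or $\tau=T_1$ and $\Phi(X)$ reaches $L^{-2}$ before $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:max}(ii)]
We may assume that $X_0$ is deterministic. It suffices to fix $r>0$ and show that $\Omega_r:=\{\zeta<\infty,\ \theta_r=\infty\}$ is negligible. Choose $n_0$ with $L^{n_0}>\Phi(X_0)$ and $RL^{-n_0}\le r$. Let $S_0$ be the first time at which $\Phi(X)=L^{n_0}$, and let $S_{k+1}$ be the first time after $S_k$ at which $\Phi(X)$ has been multiplied or divided by $L$. Write $\Phi(X_{S_k})=L^{Y_k}$. On $\{\zeta<\infty\}$ all the $S_k$ are smaller than $\zeta$, and $\sup_kY_k=\infty$.

Suppose that $S_k<\theta_r$ and $Y_k\ge n_0$. By scaling and Lemma \ref{lem:step}, the conditional probability that $S_{k+1}<\theta_r$ and $Y_{k+1}=Y_k+1$ is at most $\frac13$. Hence $2^{Y_k}\1_{S_k<\theta_r}$, started at any index and stopped when $Y_k<n_0$, is a nonnegative supermartingale. It is almost surely bounded. On $\Omega_r$, the sequence $Y$ must therefore go below $n_0$ infinitely often.

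Thus, on $\Omega_r$, $\Phi(X)$ passes from $L^{n_0}$ to $L^{n_0+1}$ infinitely many times before $\zeta$. By the second bound of Lemma \ref{lem:step}, each passage lasts longer than $L^{-2n_0-2}$ with conditional probability at least $\frac{11}{12}$. By the conditional Borel-Cantelli lemma, infinitely many passages take an infinite time. Hence $\P(\Omega_r)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
If $\chi<2\pi$, apply Theorem \ref{th:max}(ii) with $m=\chi$. No disc contains more than $N$ particles, so $\zeta=\infty$. If $\chi\le\chi_0:=2a_0$, then $\chi\le\e_0$, and for every $N\ge2$ the solution switched off at $\zeta_n$ is $1$-dilute. Proposition \ref{prop:est}(c) gives $\P_0(\zeta_n\le T)\le C\Phi(X_0)/n$, and again $\zeta=\infty$. Any global solution restricted to $[0,\zeta)$ is a maximal solution, so uniqueness follows from Theorem \ref{th:max}(i).
\end{proof}

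\begin{proof}[Proof of Corollary \ref{cor:reg}]
First let $c_0=0$ and $\lambda=0$. The regularized system $X^p$ has the law of $X^{p,n}$ up to $\zeta_n$. By Proposition \ref{prop:ex} and uniqueness, every limit point of $X^{p,n}$ has the law of $X$ up to $\zeta_n$. The set of paths $\{\zeta_n\le T\}$ is closed. So for every bounded continuous functional $G$ of the path on $[0,T]$,
\[
\limsup_p|\E G(X^p)-\E G(X)|\le4\|G\|_\infty\,\P(\zeta_n\le T),
\]
which tends to $0$ as $n\to\infty$. The same argument applies jointly with the driving Brownian motions.

In the general case, the additional drifts of Section \ref{sec:prel} are bounded in $L^2(0,T)$, and they converge in $L^2(0,T)$ along uniformly convergent paths. The corresponding Girsanov densities therefore converge in law jointly with the processes, and they are bounded in $L^2(\P)$. The convergence is thus preserved by the change of measure.
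\end{proof}

\section{Particle system: Collisions}\label{sec:coll}
We start with two particles. We write $Z:=X^1-X^2$ and expand the drift of $\log|Z|$ to first order in $a$.

\begin{lemma}\label{lem:log}
Let $N=2$. There is $L>0$ such that, if $a_0$ is small enough and $0<a\le a_0$, the following holds for every past with $|Z_0|=1$. The exit time $S$ of $\log|Z|$ from $(-L,L)$ satisfies $\E S\le Ce^{2L}$ and $\E\log|Z_S|\le-a$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:est}(a) and scaling, $\P_t(|Z_{t+h}|<e^L)\le\frac12$ for $h=Ce^{2L}$. So $S$ has geometric tails, uniformly in $a$ and in the past. Since $\log|z|$ is harmonic, $\E\log|Z_S|=aJ_a(\omega)$, where
\[
J_a(\omega):=\E\int_0^S\frac{Z_t}{|Z_t|^2}\cdot\int_{-t_0}^t\big[K_{t-s}(X^1_t-X^2_s)-K_{t-s}(X^2_t-X^1_s)\big]ds\,dt.
\]
Let $J_0(\omega)$ be the same quantity when $X=X_0+W$ for $t\ge0$.

For fixed $L$, we have $J_a-J_0\to0$ as $a\to0$, uniformly in $\omega$. Indeed, times $t>T$ contribute uniformly little for large $T$, by the tails of $S$, Lemma \ref{lem:pair} and \eqref{two}. Lags smaller than $h$ contribute at most $Ch^{1/4}$. Before $S\wedge T$, the remaining integrand is bounded and Lipschitz in the path, uniformly in $\omega$. Finally, by \eqref{two}, $X-X_0-W\to0$ in probability, uniformly on $[0,T]$, and the exit time of an annulus is continuous at almost every Brownian path. It is therefore enough to find $L$ with $\sup_\omega J_0(\omega)\le-2$.

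From now on $X=X_0+W$. By \eqref{Hint}, the times $s<0$ contribute at most $C\E\int_0^St^{-1/2}|Z_t|^{-1}dt$. For $t\le e^{2L}$ we use $\E|Z_t|^{-1}\le C(1+t)^{-1/2}$. For $t>e^{2L}$ we use
\[
\E\big[\1_{S>t/2}|Z_t|^{-1}\big]\le Ct^{-1/2}\,\P(S>t/2)\le Ce^{2L}t^{-3/2}.
\]
This contribution is thus $O(L)$.

By symmetry and the Markov property at time $s$, the times $s\ge0$ contribute $2\E\int_0^SG(Z_s)ds$, where
\[
G(z):=\E\Big[\int_0^S\frac{Z_t}{|Z_t|^2}\cdot K_t(z+W^1_t)\,dt\ \Big|\ Z_0=z\Big].
\]
Let $G_\infty$ be the same function with $S$ replaced by $\infty$. For $|z|=1$, integrating first in $W^2$ gives $\E[|Z_t|^{-1}|K_t(z+W^1_t)|]\le Ct^{-1/2}(1+t)^{-3/2}$, so $G_\infty$ converges absolutely. Given $z+W^1_t=y$, Newton's theorem shows that the mean of $Z_t/|Z_t|^2$ is $y|y|^{-2}(1-e^{-|y|^2/(2t)})$. Since $y\cdot K_t(y)<0$, scaling gives $G_\infty(z)=-\gamma|z|^{-2}$ for some $\gamma>0$.

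By scaling and dominated convergence, $|z|^2G(z)$ is bounded, and it tends to $-\gamma$ as $L-|\log|z||\to\infty$. As $\log|Z|$ is a Brownian motion run with the clock $2\int|Z_s|^{-2}ds$, for bounded Borel $f$ we have
\[
2\E\int_0^Sf(\log|Z_s|)\frac{ds}{|Z_s|^2}=\int_{-L}^Lf(y)(L-|y|)\,dy.
\]
Hence $J_0(\omega)=-\gamma L^2+o(L^2)$, uniformly in $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:coll}]
First let $N=2$, with any past such that $Z_0\ne0$. Observe $L^{-1}\log(|Z|/|Z_0|)$ at the successive times at which it changes by $1$, and call its values $Y_k$. By Lemma \ref{lem:log} and scaling, each step goes down with conditional probability at least $\frac12+\frac a{2L}$, and its conditional mean duration is at most $C|Z_0|^2e^{2LY_k}$. Thus $Y$ is dominated by a random walk with negative drift, and the sum $S_*$ of the durations is almost surely finite. By continuity $Z_{S_*}=0$. The same comparison shows that $S_*/|Z_0|^2$ is tight, uniformly in the past.

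Now let $N$ be arbitrary, and consider the decoupled system whose only pair is $\{1,2\}$. By the above and \eqref{mom}, there is $d>0$ with the following property. For any past with $0<|Z_0|\le2d$, with probability at least $\frac12$, the pair collides before time $T/2$ and before any particle has moved by $\frac14$.

Condition on $X_0$. Choose a continuous path of configurations of distinct points on $[0,T/2]$ which starts from $X_0$ and ends with particles $1$ and $2$ at distance $d$ and all other mutual distances larger than $2$. In a thin enough tube around this path the drift is bounded. So $X$ stays in the tube with positive probability. On this event, from time $T/2$ until time $T$ or until some particle has moved by $\frac14$, $\Phi(X)$ is bounded. As in Section \ref{sec:uniq}, the conditional law of $X$ on this interval is equivalent to that of the decoupled system. A collision therefore has positive probability. Two independent planar Brownian motions do not collide, which gives the last assertion.
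\end{proof}

\section{Appendix}
We prove here that a solution of the PDE with subcritical mass spreads at the diffusive rate, whatever its initial datum and its past. We use the modified entropy of \cite{Nagai,Mizo}, and Moser's inequality as in \cite{NSY}. The first step is a coercivity inequality for the dissipation.

\begin{lemma}\label{lem:coer}
Let $M<8\pi$. There is $C_M$ such that, for all $w\in H^2(\R^2)$ and $\psi\in H^1(\R^2)$ with $\|\psi\|_2^2\le M$,
\[
\|\nabla\psi\|_2^2+\|\Delta w\|_2^2\le C_M\,\mathcal D,\qquad\mathcal D:=\|2\nabla\psi-\psi\nabla w\|_2^2+\|\Delta w+\psi^2\|_2^2.
\]
\end{lemma}
\begin{proof}
Integration by parts gives $\|2\nabla\psi-\psi\nabla w\|_2^2=4\|\nabla\psi\|_2^2+\|\psi\nabla w\|_2^2+2\int\psi^2\Delta w$. Hence
\begin{equation}\label{coer1}
\|\nabla\psi\|_2^2+\|\psi\nabla w\|_2^2+\|\Delta w\|_2^2\le C(\mathcal D+\|\psi\|_4^4),
\end{equation}
and it suffices to show that $\|\psi\|_4^4\le C_M\mathcal D$. If this fails, the scaling $(\psi,w)\mapsto(\ell\psi(\ell\cdot),w(\ell\cdot))$ provides a sequence with $\|\psi_n\|_4=1$ and $\mathcal D_n\to0$.

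By \eqref{coer1}, $\psi_n$ is bounded in $H^1$. It does not tend to $0$ in $L^4$. By Lions' lemma \cite[Lemma I.1]{Lions}, after translations a subsequence converges weakly in $H^1$, and strongly in $L^4_{\rm loc}$, to some $\psi\ne0$. The Hessians of $w_n$ are bounded in $L^2$. As $\psi_n\nabla w_n$ is bounded in $L^2$, the Poincar\'e-Sobolev inequality shows that the averages of $\nabla w_n$ on a disc where $\psi\not\equiv0$ are bounded. After subtracting constants, we may thus assume that $w_n\to w$ weakly in $H^2_{\rm loc}$.

In the limit, $2\nabla\psi=\psi\nabla w$ and $-\Delta w=\psi^2$. So $\psi e^{-w/2}$ is a nonzero constant. Adding a constant to $w$, we get $-\Delta w=e^w$ on $\R^2$ with $\int e^w\le M$, and $w$ is smooth by elliptic regularity. By the theorem of Chen and Li \cite{CL}, every solution with finite mass has mass $8\pi$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:pde}
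Let $0<m<2\pi$, $A>0$ and $\e>0$. There is $c=c(\alpha,m,A,\e)>0$ with the following property. Let $(\mu_t)_{0\le t\le T}$ be a vaguely continuous family of measures of mass at most $m$ which solves, in the sense of distributions on $(0,T)\times\R^2$,
\[
\partial_t\mu=\tfrac12\Delta\mu-\nabla\cdot(b\mu),\qquad b_t=b_{\rm p}(t,\cdot)+\int_0^tK_{t-s}*\mu_s\,ds.
\]
Suppose that $b_{\rm p}$ is Borel, that $|b_{\rm p}(t,x)|\le A/\sqrt t$, and that $\int_\delta^T\sup_x|b_t(x)|^3dt<\infty$ for all $\delta>0$. Then $q(\mu_t,c\sqrt t)\le\e$ for $0<t\le T$.
\end{proposition}
\begin{proof}
By scaling it suffices to treat $t=T=1$.

\emph{Step 1: qualitative regularity.} Testing the equation against solutions of the backward heat equation gives, for $0<\delta<t$,
\[
\mu_t=g_{t-\delta}*\mu_\delta-\int_\delta^t\nabla g_{t-s}*(b_s\mu_s)\,ds.
\]
If $\frac1{p_1}-\frac1{p_2}=\frac17$, convolution with $\nabla g_s$ maps $L^{p_1}$ (finite measures if $p_1=1$) to $L^{p_2}$ with norm at most $Cs^{-9/14}$. This function of $s$ belongs to $L^{3/2}(0,1)$. After seven steps, $\mu_t$ has a density which is bounded for $t$ away from $0$.

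Let $u$ be the density of $4\mu$. Its mass is at most $M:=4m<8\pi$. Let
\[
w_t:=\frac1{2\alpha}\int_{1/4}^tg_{(t-s)/\alpha}*u_s\,ds.
\]
On $(\frac14,1)$, the energy estimate and maximal regularity for the heat equation give $u\in L^2_tH^1\cap H^1_tH^{-1}$ and $w\in L^2_tH^2\cap H^1_tL^2$. This justifies the computations below.

From now on, constants depend only on $\alpha,m,A$. On $[\frac12,1]$,
\[
2\partial_tu=\nabla\cdot(\nabla u-u\nabla w-ue),\qquad2\alpha\,\partial_tw=\Delta w+u,\qquad\|e\|_\infty+\|w\|_1+\|w\|_2\le C,
\]
where $e_t:=2b_{\rm p}(t,\cdot)+2\int_0^{1/4}K_{t-s}*\mu_s\,ds$.

\emph{Step 2: upper bound on the free energy.} Let $\beta(u):=(1+u)\log(1+u)-u$ and
\[
\mathcal E:=\int\beta(u)-\int uw+\frac12\|\nabla w\|_2^2,\qquad\psi:=\sqrt{1+u}-1,\qquad J:=2\nabla\psi-(1+\psi)\nabla w.
\]
We have $\nabla u-u\nabla w=(1+\psi)J+\nabla w$ and $\nabla(\log(1+u)-w)=J/(1+\psi)$. Therefore
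\begin{align*}
2\mathcal E'&=-\|J\|_2^2-\int\frac{J\cdot(\nabla w-ue)}{1+\psi}-\frac1\alpha\|\Delta w+u\|_2^2\\
&\le-\frac12\|J\|_2^2-\frac1\alpha\|\Delta w+u\|_2^2+\|\nabla w\|_2^2+C.
\end{align*}
Since $u=\psi^2+2\psi$, we have $\|\psi\|_2^2\le M$. Also $2\nabla\psi-\psi\nabla w=J+\nabla w$ and $\Delta w+\psi^2=\Delta w+u-2\psi$. Lemma \ref{lem:coer} gives
\[
Q:=\|\nabla\psi\|_2^2+\|\Delta w\|_2^2\le C\big(\|J\|_2^2+\|\Delta w+u\|_2^2+\|\nabla w\|_2^2+1\big).
\]
As $\|\nabla w\|_2^2\le\|w\|_2\|\Delta w\|_2\le C\sqrt Q$, we obtain $\mathcal E'\le C-Q/C$. On the other hand $\beta(u)\le u^{3/2}$, and the Gagliardo-Nirenberg inequality gives
\[
\int u^{3/2}\le\sqrt M\|u\|_2\le C(1+\|\psi\|_4^2)\le C(1+\sqrt Q).
\]
Since $uw\ge0$, it follows that $\mathcal E\le C(1+\sqrt Q)$. Thus $\mathcal E'\le C-(\mathcal E_+)^2/C$ on $[\frac12,1]$. This implies $\mathcal E(1)\le C$, whatever the value of $\mathcal E(\frac12)$.

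\emph{Step 3: lower bound on the free energy.} At time $1$, let $v:=(w-1)_+$. The set $\{v>0\}$ has measure at most $\|w\|_1\le C$. Let $y:=4\pi v^2/\|\nabla v\|_2^2$, with $y=0$ if $v\equiv0$. Moser's inequality \cite{Moser} states that $\int_{\{v>0\}}e^y\le C|\{v>0\}|$. With $p:=8\pi/M>1$, we have
\[
pv\le y+\frac{p^2}{16\pi}\|\nabla v\|_2^2,\qquad uy\le\beta(u)+e^y-1.
\]
Hence $\int uw\le\frac1p\int\beta(u)+\frac12\|\nabla w\|_2^2+C$, that is, $(1-\frac1p)\int\beta(u)\le\mathcal E(1)+C$. By Step 2, $\int\beta(u_1)\le C$. Since $\beta$ is superlinear, the mass of $\mu_1$ in a disc of radius $c$ tends to $0$ with $c$, uniformly in the centre and in the solution.
\end{proof}

\end{document}
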